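# The kernel of homology localization: realization and sharp ordinal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhailov and Orr showed that the kernel of the map from a group to its $H\mathbb Z$-localization, or to its Levine closure, can be a nontrivial central subgroup. We show that every recursively presented module over a free abelian group of finite rank is such a kernel in a finitely presented solvable group of derived length at most three. The iterated commutator series of the kernel can have any length up to $\omega_1^{CK}$. Both this bound and the derived length are optimal. We also determine all lengths of transfinite lower central series of finitely presented groups. For finitely generated groups, the kernel can be any infinite term of a lower central series of any countable length.

## 1. Introduction

A group homomorphism is *2-connected* if it is bijective on $H_1(-;\mathbb Z)$ and surjective on $H_2(-;\mathbb Z)$. A *Levine map* is a 2-connected homomorphism between finitely presented groups whose image normally generates the target.

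Let $K_B(G)$ be the kernel of the map from $G$ to Bousfield's $H\mathbb Z$-localization, and $K_L(G)$ the kernel of the map to Levine's algebraic closure. A normal subgroup $N$ is *relatively perfect* if $N=[N,G]$. We use the following standard facts [Bo, L1].

* **(F1)** Homomorphisms carry $K_L$ into $K_L$ and $K_B$ into $K_B$. The kernel of a Levine map $G\to G'$ lies in $K_L(G)$.
* **(F2)** Inverse limits of nilpotent groups are $H\mathbb Z$-local, and $K_L(G)\subseteq K_B(G)\subseteq\gamma_\omega(G)$.
* **(F3)** Every relatively perfect subgroup lies in $K_B(G)$. If it is finitely normally generated, it lies in $K_L(G)$.

For $N\trianglelefteq G$ put $N[0]=N$ and $N[\beta+1]=[N[\beta],G]$, taking intersections at limit ordinals. The *depth* of $N$ is the least $\beta$ with $N[\beta]=N[\beta+1]$. Thus depth zero means relatively perfect.

The *length* of $G$ is the least $\lambda\ge1$ with $\gamma_\lambda(G)=\gamma_{\lambda+1}(G)$. The group is *hypocentral* if this term is trivial, that is, if $G$ has no nontrivial relatively perfect subgroup. We write $\omega_1^{CK}$ for the least noncomputable ordinal.

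### Previous results

Levine [L2, Questions 4 and 5] asked whether $K_L(G)$, and the kernel of a 2-connected map from a finitely generated group, must be unions of finitely normally generated relatively perfect subgroups. Mikhailov and Orr [MO] answered both questions negatively. They constructed finitely presented groups with
$$K_L(G)=K_B(G)=\gamma_\omega(G)\ne\gamma_{\omega+1}(G)=1 .$$
In these examples the kernel is finitely generated and central, so it has depth one. The groups contain nonabelian free subgroups. I know of no earlier result realizing prescribed kernels or prescribed depths.

Finitely presented groups of length greater than $\omega$ were found by Levine [L3] and by Cochran and Orr [CO]. The largest length I know to have been established for a finitely presented group is $\omega^2$, due to Mikhailov [M1]. Mikhailov [M2] also showed that the Levine closure of a finitely presented group need not be hypocentral.

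### New results

Let $Q$ be a free abelian group of finite rank $r\ge0$. A $\mathbb ZQ$-module is *recursively presented* if it has a presentation with countably many generators and a recursively enumerable (r.e.) set of relations. Given $G\to Q$, a normal subgroup $N$ and a $\mathbb ZQ$-module $A$, we write $N\cong_Q A$ if some isomorphism $N\to A$ turns conjugation into the action through $Q$.

**Theorem A.** *For a $\mathbb ZQ$-module $A$ the following are equivalent.*

1. *$A$ is recursively presented.*
2. *There are a finitely presented group $G$ and an epimorphism $G\to Q$ with $K_L(G)\cong_Q A$.*
3. *There are finitely presented solvable groups $G,G'$ of derived length at most $3$, an epimorphism $G\to Q$, and a Levine map $\theta:G\to G'$ such that*
$$\ker\theta=K_L(G)=K_B(G)=\gamma_\omega(G)\cong_Q A .$$

For $Q=1$, this gives the conclusion of Mikhailov and Orr with a solvable group and any prescribed nonzero recursively presented abelian kernel, such as $\mathbb Z/2$, $\mathbb Q$ or $\mathbb Q/\mathbb Z$.

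**Theorem B.**

1. *For every ordinal $\delta\le\omega_1^{CK}$ there is a finitely presented solvable group $G$ of derived length at most $3$ in which $K_L(G)=K_B(G)=\gamma_\omega(G)$ is the kernel of a Levine map and has depth exactly $\delta$. If $\delta<\omega_1^{CK}$, one can also arrange $\gamma_{\omega+\delta}(G)=1$.*
2. *For every finitely presented group $G$, the length of $G$ and the depths of $K_L(G)$ and $K_B(G)$ are at most $\omega_1^{CK}$. They are smaller than $\omega_1^{CK}$ if $G$ is hypocentral.*

*In particular, the lengths of finitely presented groups are exactly the ordinals $1\le\lambda\le\omega_1^{CK}$.*

The kernel also need not be $\gamma_\omega$.

**Theorem C.** *For all countable ordinals $\omega\le\alpha\le\lambda$ there is a finitely generated solvable group $G$ of derived length at most $3$ and of length $\lambda$ such that*
$$K_L(G)=K_B(G)=\gamma_\alpha(G),\qquad\gamma_\lambda(G)=1 .$$

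The examples of [MO] have $(\alpha,\lambda)=(\omega,\omega+1)$. I do not claim finite presentability in Theorem C.

The $H\mathbb Z$-localization of the group in Theorem C has length at least $\alpha$. For comparison, Ivanov and Mikhailov [IM] proved the lower bound $\omega+\omega$ for the localization of a noncyclic free group. Theorem C makes no assertion about free groups.

**Derived length three is optimal.** If $G$ is finitely generated and metabelian, then $[G,G]$ is a finitely generated module over the noetherian ring $\mathbb Z[G_{ab}]$. By Krull's intersection theorem, $\gamma_\omega(G)$ is relatively perfect. It is also finitely normally generated. By (F2) and (F3), both kernels equal $\gamma_\omega(G)$ and have depth zero.

### Method and credit

We embed $A$ in a module over a metabelian group so that multiplication by a certain polynomial $\sigma(y)$ induces a Levine map killing $A$. The group elements corresponding to $y$ act trivially on $A$ itself. This lets us prescribe the action on $A$ independently.

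Several ingredients adapt known ideas. The rings in §2 come from the Baumslag–Remeslennikov construction [Ba], and the groups there are variants of Abels' group [Ab]. Encoding computation in finitely presented solvable groups goes back to Kharlampovich [Kh]; see also [BGS]. Multiplication by elements of augmentation one is used to study localization in [BMO, M2]. The groups in §7 are modelled on P. Hall's examples [Hal].

Throughout, $[g,h]=ghg^{-1}h^{-1}$, and unmarked tensor products are over $\mathbb Z$.

## 2. Some finitely presented groups

For a finite index set $S$ put
$$u_i=y_i-1+y_i^{-1},\qquad R_S=\mathbb Z[y_i^{\pm1},u_i^{-1}:i\in S],\qquad T_S=\langle y_i,u_i:i\in S\rangle\le R_S^\times .$$
The ring $R_S$ is a noetherian domain, additively spanned by $T_S$. It is obtained from the Laurent ring $\mathbb Z[u_i^{\pm1}:i\in S]$ by adjoining $y_i$ subject to $y_i^2-(1+u_i)y_i+1=0$. Hence it is free over that ring, with basis $y^\varepsilon$, $\varepsilon\in\{0,1\}^S$.

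Let $\mathfrak m=(y_i-1:i\in S)$. Krull's theorem gives $\bigcap_c\mathfrak m^c=0$. Since
$$u_i-1=y_i^{-1}(y_i-1)^2,\tag{1}$$
we have $T_S\subseteq1+\mathfrak m$. Define
$$\operatorname{Aff}_S=\left\{\begin{pmatrix}1&b\\0&t\end{pmatrix}:b\in R_S,\ t\in T_S\right\}\cong R_S\rtimes T_S .$$
This group is metabelian. Its image modulo each $\mathfrak m^c$ is nilpotent, so it is residually nilpotent.

Fix $S$, and write $R=R_S$, $T=T_S$ and $\Gamma=\operatorname{Aff}_S\times\operatorname{Aff}_S$. For a free $R$-module $P$ of finite rank, let
$$W(P)=R^2\otimes_RR^2\otimes_RP=P_{00}\oplus P_{01}\oplus P_{10}\oplus P_{11},$$
with $\Gamma$ acting on the first two factors. Here $P_{ij}=\{p_{ij}(v):v\in P\}$ is a copy of $P$.

Explicitly, $(t,t')\in T^2$ multiplies $P_{ij}$ by $t^it'^j$. The unipotent subgroups $X_a=\{a(\rho):\rho\in R\}$ and $X_b=\{b(\rho):\rho\in R\}$ of the two factors act by
$$a(\rho)\,p_{1j}(v)=p_{1j}(v)+p_{0j}(\rho v),\qquad b(\rho)\,p_{i1}(v)=p_{i1}(v)+p_{i0}(\rho v).$$
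The group $X_a$ fixes each $P_{0j}$ pointwise, and $X_b$ fixes each $P_{i0}$ pointwise. In particular $\Gamma$ acts trivially on $P_{00}$.

We use the following theorem of Bieri and Strebel [BS]. Let $M$ be a finitely generated module over a finitely generated abelian group $E$. For a homomorphism $\chi:E\to\mathbb R$ put $E_\chi=\{e:\chi(e)\ge0\}$. *Then $M\rtimes E$ is finitely presented if and only if, for every $\chi\ne0$, the module $M$ is finitely generated over $\mathbb ZE_\chi$ or over $\mathbb ZE_{-\chi}$.*

**Lemma 1.** *The groups $P\rtimes T$ and $(P_{01}\oplus P_{10}\oplus P_{11})\rtimes T^2$ are finitely presented.*

*Proof.* Suppose $M$ is annihilated by an element of $\mathbb ZE$ whose support has a unique $\chi$-minimal element, with coefficient $\pm1$. Then some $\mu\in\mathbb ZE$ supported in $\{\chi>0\}$ acts as the identity. For each $e\in E$ we have $e\mu^c\in\mathbb ZE_\chi$ for large $c$. So $M$ is finitely generated over $\mathbb ZE_\chi$.

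Let $\chi\ne0$ be a character of $T$, and choose $i$ with $(\chi(y_i),\chi(u_i))\ne(0,0)$. Replacing $\chi$ by $-\chi$ if necessary, we may assume that either $\chi(y_i)=0$ and $\chi(u_i)<0$, or $\chi(y_i)\ne0$ and $\chi(u_i)\ge0$. In both cases the previous paragraph applies to the annihilator $y_i+y_i^{-1}-1-u_i\in\mathbb ZT$ of $P$. This proves the first claim.

Now let $\chi\ne0$ be a character of $T^2$. Consider the three maps $T^2\to T$ sending $(t,t')$ to $t'$, $t$ and $tt'$. Any two of their kernels generate $T^2$, so $\chi$ vanishes on at most one kernel.

If $\chi$ does not vanish on a kernel, the corresponding $P_{ij}$ is annihilated by some $1-e$ with $\chi(e)\ne0$. It is then finitely generated for both signs of $\chi$. If $\chi$ vanishes on a kernel, it factors through the corresponding map to $T$, and the first claim supplies a sign that works for that summand. ∎

**Proposition 2.** *The group $W(P)\rtimes\Gamma$ is finitely presented.*

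*Proof.* Consider the four subgroups
$$\Gamma,\qquad(X_a\times P_{01})\rtimes T^2,\qquad(X_b\times P_{10})\rtimes T^2,\qquad(P_{01}\times P_{10}\times P_{11})\rtimes T^2 .$$
They are finitely presented by Lemma 1, since each of the first three is a direct product of two groups isomorphic to $R\rtimes T$ or $P\rtimes T$.

Form their free product and identify the different copies of $T^2,X_a,X_b,P_{01},P_{10}$. This takes finitely many relations, because the last four are finitely generated $T^2$-modules. For $e$ in an $R$-basis of $P$, add the relations
$$[a(1),p_{11}(e)]=p_{01}(e),\qquad[b(1),p_{11}(e)]=p_{10}(e).$$
We obtain a finitely presented group $H$ with a natural map to $W(P)\rtimes\Gamma$. We now compute in $H$.

Conjugating the added relations by $T^2$ gives
$$[a(\rho),p_{11}(v)]=p_{01}(\rho v),\qquad[b(\rho),p_{11}(v)]=p_{10}(\rho v)\tag{2}$$
for $\rho\in T$ and $v\in Te$. These elements additively generate $R$ and $P$. Also $P_{01}$ centralizes $X_a$ and $P_{11}$, while $P_{10}$ centralizes $X_b$ and $P_{11}$. So both commutators are biadditive, and (2) holds for all $\rho$ and $v$.

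Conjugate $p_{11}(v)$ by $a(\rho)b(\rho')=b(\rho')a(\rho)$ in the two orders. Using (2) and cancelling, we get
$$[a(\rho),p_{10}(\rho'v)]=[b(\rho'),p_{01}(\rho v)].$$
Put $z(v)=[a(1),p_{10}(v)]=[b(1),p_{01}(v)]$. Then
$$[a(\rho),p_{10}(v)]=[b(\rho),p_{01}(v)]=z(\rho v).\tag{3}$$

The first expression for $z(v)$ shows that it commutes with $X_b$, $P_{01}$ and $1\times T$. The second shows that it commutes with $X_a$, $P_{10}$ and $T\times1$. Finally, $a(1)$ normalizes $P_{11}P_{01}$ and $p_{10}(v)$ centralizes this subgroup, so $z(v)$ commutes with $P_{11}$. Thus $z(v)$ is central, and therefore additive in $v$.

By (2) and (3), sending $p_{00}(v)$ to $z(v)$ and all other generators to their namesakes defines a homomorphism $W(P)\rtimes\Gamma\to H$. It is surjective and is a section of the natural map. Hence it is an isomorphism. ∎

## 3. A 2-connected endomorphism

Keep the notation of §2. Suppose $0\in S$, and write $y=y_0$.

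**Lemma 3.** *There is a monic polynomial $\sigma\in\mathbb Z[y]$ of positive degree, depending only on $S$, with*
$$\sigma\equiv1\pmod{y(y-1)(y^2-y+1)}\tag{4}$$
*and the following property. Let a group $D$ act $R$-linearly on a free $R$-module $P$ of finite rank. Then multiplication by $\sigma$ on $W(P)$, together with the identity on $\Gamma\times D$, is a 2-connected endomorphism of $W(P)\rtimes(\Gamma\times D)$.*

*Proof.* If $M$ is an $E$-module and $M\rtimes E$ is finitely presented, then $H_0(E;M)$ and $H_1(E;M)$ are finitely generated abelian groups. Indeed, the splitting forces the differentials from the bottom row of the Lyndon–Hochschild–Serre spectral sequence to vanish. So these groups are subquotients of $H_1(M\rtimes E)$ and $H_2(M\rtimes E)$.

Put $W=W(R)$. By Proposition 2, this applies to $W\rtimes\Gamma$ and to $W(R^2)\rtimes\Gamma=W\rtimes(W\rtimes\Gamma)$. The five-term sequence of the split extension $W\rtimes\Gamma$, with coefficients in $W$, embeds $H_0(\Gamma;W\otimes W)$ in $H_1(W\rtimes\Gamma;W)$. Hence
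$$H_0(\Gamma;W),\qquad H_1(\Gamma;W),\qquad H_0(\Gamma;W\otimes W)$$
are finitely generated abelian groups.

By Cayley–Hamilton, one monic polynomial $g\in\mathbb Z[y]$ annihilates the endomorphisms induced by $y$ on the first two groups, and by $y\otimes1$ and $1\otimes y$ on the third. Set
$$\sigma=1+y(y-1)(y^2-y+1)g(y).$$

Let $M=W(P)$ and $\Pi=\Gamma\times D$. As an $R\Gamma$-module, $M$ is a finite direct sum of copies of $W$. So $\sigma$ induces the identity on $H_0(\Gamma;M)$ and $H_1(\Gamma;M)$, and $\sigma\otimes\sigma$ induces the identity on $H_0(\Gamma;M\otimes M)$.

Our endomorphism therefore acts as the identity on $H_0(\Pi;M)$. It does so on $H_0(\Pi;H_2M)$ too, since $H_2M=\bigwedge^2M$ is a natural quotient of $M\otimes M$. It acts unipotently on $H_1(\Pi;M)$, by the exact sequence
$$H_0(D;H_1(\Gamma;M))\to H_1(\Pi;M)\to H_1(D;H_0(\Gamma;M)).$$
Thus it acts unipotently on every $E^2$-term of total degree at most two in the spectral sequence of $M\rtimes\Pi$. It is therefore unipotent, hence bijective, on $H_1(M\rtimes\Pi)$ and $H_2(M\rtimes\Pi)$. ∎

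## 4. Finite descriptions of recursively presented modules

Put $\Lambda=\mathbb ZQ$ and $\Lambda_S=\Lambda\otimes R_S$.

**Proposition 4.** *Every recursively presented $\Lambda$-module $A$ is isomorphic to*
$$\Lambda_I^{\,n}\Big/\sum_{j=1}^q\Lambda_{S_j}v_j$$
*for some finite set $I$, subsets $S_j\subseteq I$, and vectors $v_j\in\Lambda_I^n$.*

*Proof.* A *polynomial presentation* of a $\Lambda$-module has finitely many symbols $F$, each providing generators $F(m)$ for $m\in\mathbb Z^{d_F}$. It has finitely many relation schemes
$$\sum_i\lambda_iF_i(g_i(m))=0\qquad\text{for all }m\in\mathbb Z^e,$$
where $\lambda_i\in\Lambda$ and the $g_i$ are polynomial maps with integer coefficients. Call the presentation *affine* if all the $g_i$ are affine.

*Step 1: $A$ has a polynomial presentation.* Choose a computable surjection from $\mathbb Z$ onto the free module in a recursive presentation of $A$. Let $a_m\in A$ be the image of $m$. Then $A$ is presented by generators $F(m)$, $m\in\mathbb Z$, and relations
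$$F(i)+F(j)=F(k)\ \text{ if }a_i+a_j=a_k,\qquad sF(i)=F(k)\ \text{ if }sa_i=a_k,$$
where $s$ runs over a basis of $Q$. These are finitely many families of the form "$\rho(m)=0$ for $m\in Y$", with $\rho$ an affine scheme and $Y\subseteq\mathbb Z^e$ an r.e. set.

By the Davis–Putnam–Robinson–Matiyasevich theorem [Ma], there is an integer polynomial $f$ such that $m\in Y$ if and only if $f(m,w)=0$ for some integer vector $w$. Replace the family by a new symbol $C$ and the schemes
$$C(m,0)=\rho(m),\qquad C\bigl(m,\pm(1+k_1^2+k_2^2+k_3^2+k_4^2)\bigr)=0,\qquad C(m,f(m,w))=0 .$$
By the four-square theorem, the first two just define $C(m,k)$ to be $\rho(m)$ for $k=0$ and zero otherwise. The last then imposes exactly the relations $\rho(m)=0$ for $m\in Y$.

*Step 2: $A$ has an affine presentation.* Call a polynomial map $g$ *eliminable* if, for any symbol $F$ of the right arity, we can adjoin finitely many symbols and affine schemes such that:

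* the new schemes are equivalent to definitions of the new generators in terms of the old ones;
* one new symbol is defined by $F'(m)=F(g(m))$.

Affine maps are eliminable, and so are composites of eliminable maps. The map $(m,a,b,c)\mapsto(m,c+ab)$, where $a,b,c\in\mathbb Z$, is eliminable by the schemes
$$F'(m,a,0,c)=F(m,c),\qquad F'(m,a,b+1,c)=F'(m,a,b,c+a).$$
Together with affine maps, this lets us append the product of any two coordinates to a vector. Hence every polynomial map is eliminable, which proves Step 2.

By adding dummy variables, we may assume that all symbols and schemes have the same number $d\ge1$ of variables. (For a symbol, add the scheme $F(m,m')=F(m,0)$.) Each scheme now reads
$$\sum_i\lambda_iF_i(L_im+k_i)=0,\tag{5}$$
with $L_i$ an integer $d\times d$ matrix and $k_i\in\mathbb Z^d$.

*Step 3: passing to the rings $R_S$.* Let $I=I'\sqcup I''$ consist of two copies of $\{1,\dots,d\}$, so that $R_I=R_{I'}\otimes R_{I''}$. In either factor write $u^m=\prod u_i^{m_i}$.

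Take the free $\Lambda_I$-module with basis $e_{F,L}$, where $F$ is a symbol and $L$ is the identity or a matrix occurring in (5). Write $F_L(b,c)=(b\otimes c)e_{F,L}$, and let $L^{(i)}$ be the $i$th column of $L$. Impose the following relations for all $b\in R_{I'}$ and $c\in R_{I''}$:

* (a) $F_L(u_ib,c)=F_L(b,u^{L^{(i)}}c)$ for $1\le i\le d$;
* (b) $F_L(y^\varepsilon,c)=0$ for $0\ne\varepsilon\in\{0,1\}^d$;
* (c) $F_L(1,c)=F_{\rm id}(1,c)$;
* (d) $F_{\rm id}(b,y^\varepsilon)=0$ for $0\ne\varepsilon\in\{0,1\}^d$;
* (e) $\sum_i\lambda_i(F_i)_{L_i}(b,u^{k_i})=0$ for each scheme (5).

Each of these finitely many families spans a submodule $\Lambda_Sv$ with $S\in\{I,I',I''\}$.

Recall that the $y^\varepsilon u^m$ form a $\mathbb Z$-basis of either factor. The quotient by (a)–(c) is therefore a direct sum of copies of $\Lambda_{I''}$, one for each $F$. Writing $F\langle c\rangle=F_{\rm id}(1,c)$, we have in this quotient
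$$F_L(y^\varepsilon u^m,c)=\begin{cases}F\langle u^{Lm}c\rangle&\varepsilon=0,\\0&\varepsilon\ne0.\end{cases}$$
Relations (d) kill exactly the $F\langle y^\varepsilon u^m\rangle$ with $\varepsilon\ne0$. This leaves the free $\Lambda$-module on the elements $F(m)=F\langle u^m\rangle$. Relations (e) are then exactly (5). ∎

Fix $A$ and a description as in Proposition 4. Choose a new index $0$ and a set $J$ of $r$ further indices. Put
$$I^+=I\cup\{0\},\qquad R=R_{I^+\cup J}.$$
Identify $Q$ with $\langle u_j:j\in J\rangle$. For $S\subseteq I^+$, the ring $\Lambda_S$ is then a subring of $R$. From now on $T$, $\mathfrak m$, $\Gamma$, $W(-)$ and $\sigma$ refer to this $R$.

**Lemma 5.** *There are a free $R$-module $V$ of finite rank and subgroups $U_j=\Lambda_{S_j}v_j\subseteq V$, for $1\le j\le q$ and $S_j\subseteq I^+$, such that:*

1. *$V/\sum_jU_j\cong A$ as $\Lambda$-modules;*
2. *$\sigma V\subseteq\sum_{j:\,0\in S_j}U_j$;*
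3. *each $U_j$ is closed in the $\mathfrak m$-adic topology of $V$.*

*Proof.* The ring $R$ is free over $\Lambda_{I^+}$, with basis $\mathcal Y=\{y^\varepsilon:\varepsilon\in\{0,1\}^J\}$. By (4), both $y_0$ and $u_0$ are invertible in $\mathbb Z[y_0]/(\sigma)$. Hence $R_{\{0\}}/(\sigma)=\mathbb Z[y_0]/(\sigma)$ is free abelian on the $y_0^k$ with $0\le k<\deg\sigma$.

Start with $V=R^n$, with basis $e_1,\dots,e_n$. Take the subgroups from Proposition 4, together with
$$\Lambda_{I^+}\eta e_i\quad(1\ne\eta\in\mathcal Y),\qquad\Lambda_{I^+}\sigma e_i,\qquad\Lambda_Iy_0^ke_i\quad(1\le k<\deg\sigma).$$
The added subgroups sum to a complement of $\Lambda_I^n$ in $V$, which gives property 1. The sum of those of the first two types contains $\sigma V$, which gives property 2.

Next, for each subgroup $\Lambda_Sv$ on this list, adjoin a new basis vector $e'$ to $V$. Replace $\Lambda_Sv$ by the subgroups
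$$\Lambda_S(v+e'),\qquad\Lambda_{I^+}\eta e'\quad(\eta\in\mathcal Y).$$
The subgroups of the second kind sum to $Re'$, so properties 1 and 2 persist.

Every subgroup on the new list is $U=\Lambda_Sv$, where some coordinate of $v$ equals an element $\eta\in\mathcal Y$. Define $\varphi:V\to\Lambda_S\subseteq R$ as follows: take that coordinate, extract the coefficient of $\eta$ in $\Lambda_{I^+}$, and set $y_i=1$ for $i\in I^+\setminus S$. Then $\varphi$ is $\Lambda_S$-linear and $\varphi(v)=1$.

The map $\varphi:V\to R$ is continuous. Indeed, coefficient extraction commutes with multiplication by every $u_i$, and by (1) the ideal generated by all $u_i-1$ defines the $\mathfrak m$-adic topology. The substitution is a ring endomorphism of $R$ preserving $\mathfrak m$. Since $V$ is Hausdorff, $U=\{w:w=\varphi(w)v\}$ is closed. ∎

## 5. Proof of Theorem A

We first prove that statement 1 implies statement 3. Take the data of Lemma 5, and put $U_0=\sum_{j=1}^qU_j$.

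**The group.** Let $P=V_0\oplus V_1\oplus\dots\oplus V_q$, where each $V_j$ is a copy of $V$. Let
$$D=Q\times\prod_{j=1}^q\operatorname{Aff}_{S_j}.$$
The group $Q\le R^\times$ acts on $P$ by scalars. The element $\left(\begin{smallmatrix}1&b\\0&t\end{smallmatrix}\right)$ of the $j$th affine factor acts by
$$(w_0,w_j)\longmapsto(w_0+bw_j,\ tw_j),$$
leaving the other coordinates unchanged. These actions are $R$-linear and commute with one another.

Put $\Pi=\Gamma\times D$, and let $\Delta$ be the augmentation ideal of $\mathbb Z\Pi$. The group $\Pi$ is metabelian and residually nilpotent. The group
$$\widetilde G=W(P)\rtimes\Pi=(W(P)\rtimes\Gamma)\rtimes D$$
has derived length at most three. It is finitely presented by Lemma 1 and Proposition 2.

Identify $P$ with $P_{00}$. Since $\Gamma$ acts trivially there, every $\mathbb ZD$-submodule of $P$ is normal in $\widetilde G$.

Let $N$ be the $\mathbb ZD$-submodule generated by the vectors $v_j\in V_j$, $1\le j\le q$. Since $QT_{S_j}$ spans $\Lambda_{S_j}$, it contains $U_j\subseteq V_j$. The unipotent elements of $\operatorname{Aff}_{S_j}$ then supply the copy of $U_j$ in $V_0$. The sum of these subgroups is $D$-invariant, so
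$$N=U_0\oplus U_1\oplus\dots\oplus U_q .$$
Define the finitely presented group
$$G=\widetilde G/N=(W(P)/N)\rtimes\Pi .$$
It contains $V_0/U_0$, which we identify with $A$. The group $\Gamma$ and all the affine factors of $D$ fix $V_0$ pointwise. So $A$ is normal, and $G$ acts on it through the projection to $Q$ in the prescribed way.

**The inclusion $\gamma_\omega(G)\subseteq A$.** In a suitably ordered $R$-basis of $W(P)$, the group $\Pi$ acts by triangular matrices with diagonal entries in $T\subseteq1+\mathfrak m$. If $k$ is the rank of $W(P)$, it follows that
$$\Delta^{kc}W(P)\subseteq\mathfrak m^cW(P)\qquad(c\ge1).$$
We also have the standard formula
$$\gamma_{c+1}(G)=\Delta^c(W(P)/N)\rtimes\gamma_{c+1}(\Pi).$$
As $\Pi$ is residually nilpotent, $\gamma_\omega(G)\subseteq\overline N/N$, where $\overline N$ is the $\mathfrak m$-adic closure of $N$ in $W(P)$. By Lemma 5(3),
$$\overline N\subseteq V_0\oplus U_1\oplus\dots\oplus U_q .$$
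Hence $\gamma_\omega(G)\subseteq A$.

**A Levine map killing $A$.** Let $N'\subseteq P$ be the $\mathbb ZD$-submodule generated by
$$v_j\in V_j\quad(0\in S_j),\qquad\sigma v_j\in V_j\quad(0\notin S_j).$$
Then $G'=\widetilde G/N'$ is finitely presented, of derived length at most three.

Suppose $0\in S_j$. Then $N'$ contains $U_j\subseteq V_j$, and an element of $\operatorname{Aff}_{S_j}$ acts on $V_j$ as multiplication by $y_0$. By (4),
$$\sigma v_j-v_j\in(y_0-1)U_j\subseteq\Delta N'.$$
Consequently $\sigma N\subseteq N'$, and the map $N/\Delta N\to N'/\Delta N'$ induced by $\sigma$ is surjective.

The endomorphism of $\widetilde G$ from Lemma 3 thus induces a homomorphism $\theta:G\to G'$ and a map of five-term exact sequences
$$\begin{array}{ccccccccc}
H_2\widetilde G&\to&H_2G&\to&N/\Delta N&\to&H_1\widetilde G&\twoheadrightarrow&H_1G\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
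H_2\widetilde G&\to&H_2G'&\to&N'/\Delta N'&\to&H_1\widetilde G&\twoheadrightarrow&H_1G'.
\end{array}$$
The first and third vertical maps are surjective, and the fourth is bijective. So the second is surjective and the fifth is bijective. That is, $\theta$ is 2-connected.

The quotient of $G'$ by the normal closure of $\theta(G)$ is perfect and solvable, hence trivial. So $\theta$ is a Levine map.

The module $N'$ contains the copy in $V_0$ of every $U_j$ with $0\in S_j$. Lemma 5(2) gives $\sigma V_0\subseteq N'$, so $\theta$ kills $A$. With (F1) and (F2) we obtain
$$A\subseteq\ker\theta\subseteq K_L(G)\subseteq K_B(G)\subseteq\gamma_\omega(G)\subseteq A .$$
This proves statement 3, which clearly implies statement 2. For the remaining implication we need a lemma.

**Lemma 6.** *If $G$ is finitely presented, the set of words representing elements of $K_L(G)$ is r.e.*

*Proof.* By Levine's definition [L1], a group is algebraically closed when every finite system $x_i=w_i(x,c)$, $1\le i\le n$, has a unique solution for all values of the coefficients $c$. Here each word $w_i$ must become freely trivial when the coefficient letters are deleted. This is a computable list of first-order axioms.

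A word $w$ represents an element of $K_L(G)$ exactly when every homomorphism from $G$ to an algebraically closed group kills it. Equivalently, $w=1$ is a logical consequence of these axioms, the group axioms, and the relations of $G$. By the completeness theorem, such consequences form an r.e. set. ∎

Now assume statement 2. Enumerate the words representing elements of $K_L(G)$ and use them as generators of $A$. Each $\Lambda$-linear combination of them can be effectively rewritten as a word in $G$. The combinations that vanish therefore form an r.e. set. This proves statement 1 and completes the proof of Theorem A. ∎

**Corollary 7.** *For every countable $\mathbb ZQ$-module $A$ there is a finitely generated group $G=G^0\rtimes Q$, of derived length at most $3$, with $K_L(G)=K_B(G)=\gamma_\omega(G)\cong_QA$.*

*Proof.* Write $A=F/F'$ with $F$ free of countable rank. Apply the construction above to $F$, and factor out the normal subgroup $F'$. By (F1), $A$ lies in $K_L$ of the quotient. Factoring out $A$ leaves a residually nilpotent group, so (F2) finishes the proof. ∎

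## 6. Proof of Theorem B

From now on $Q=\langle s\rangle$ is infinite cyclic, $\Lambda=\mathbb Z[s^{\pm1}]$, and $x=s-1$.

**Realization.** We use analogues of the generalized Prüfer groups. For a linear order $X$, let $A(X)$ be the free abelian group on the nonempty finite strictly decreasing sequences in $X$. Let $x$ delete the last entry of a sequence, sending one-term sequences to zero.

This operator is locally nilpotent, so $s=1+x$ is invertible and $A(X)$ is a $\Lambda$-module. The rules defining $x$ give a presentation of it. Thus $A(X)$ is recursively presented when $X$ is computable.

For a final segment $Y\subseteq X$ we have $xA(Y)=A(Y^-)$, where $Y^-$ is $Y$ with its least element removed if it has one. Also $Y\mapsto A(Y)$ preserves intersections. Suppose the largest well-ordered initial segment of $X$ has type $\delta$, and $N\cong_QA(X)$ in some group. Induction gives
$$N[\beta]=A(X\setminus\{\text{the first }\beta\text{ elements}\})\qquad(\beta\le\delta).\tag{6}$$
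So $N$ has depth exactly $\delta$, and $N[\delta]$ is trivial if $X$ is well ordered.

For $\delta<\omega_1^{CK}$, take a computable well-order of type $\delta$. For $\delta=\omega_1^{CK}$, take Harrison's computable linear order, whose largest well-ordered initial segment has type $\omega_1^{CK}$ [Har]. Apply Theorem A to $A(X)$. Since $\gamma_{\omega+\beta}(G)=\gamma_\omega(G)[\beta]$, part 1 follows.

For $\delta\ge1$ these groups have length $\omega+\delta$. Nilpotent groups and free groups supply the lengths at most $\omega$.

**Upper bounds.** We use a standard consequence of Spector's boundedness theorem: an arithmetical well-founded relation on the natural numbers has rank less than $\omega_1^{CK}$ (see [Sa]).

Let $G$ be finitely presented, and let $N\trianglelefteq G$ be represented by an r.e. set of words. Write $N[\infty]$ for the stable term of its series. For finite sets $E,E'$ of words representing elements of $N$, define
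$$E'\prec E\quad\Longleftrightarrow\quad E\subseteq[\langle\!\langle E'\rangle\!\rangle,G],$$
where $\langle\!\langle E'\rangle\!\rangle$ is the normal closure in $G$. This relation is r.e.

If $E_0\succ E_1\succ\cdots$ is an infinite chain, the normal closure of $\bigcup E_i$ is relatively perfect, so $E_0\subseteq N[\infty]$. Hence $\prec$ is well founded below every $E\not\subseteq N[\infty]$. The sets reachable from such an $E$ by descending chains form an r.e. collection. So $E$ has rank less than $\omega_1^{CK}$.

For such $E$, the inclusion $E\subseteq N[\beta]$ implies that its rank is at least $\beta$. This follows by induction, since $E\subseteq N[\beta+1]$ implies $E'\prec E$ for some finite $E'\subseteq N[\beta]$. Taking singletons gives $N[\omega_1^{CK}]=N[\infty]$.

If $N[\infty]=1$, restrict $\prec$ to all sets containing a word that is nontrivial in $G$. This is a single arithmetical well-founded relation. Its rank bounds the ranks of all nontrivial singletons, so $N[\beta]=1$ for some $\beta<\omega_1^{CK}$.

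Apply this to $N=G$ and, by Lemma 6, to $N=K_L(G)$. Finally, (F3) gives
$$G[\infty]\subseteq K_B(G)[\beta]\subseteq G[\beta]=\gamma_{1+\beta}(G)$$
for all $\beta$. So the depth of $K_B(G)$ is at most that of $G$. This proves part 2. ∎

## 7. Proof of Theorem C

We now need part of $\gamma_\omega(G)$ to survive localization. For a $\Lambda$-module $C$ put
$$\widehat C=C[[z]]/(z-x)C[[z]].$$
This is the familiar Ext-completion at $x$. The next lemma is an analogue of the extension lemma of Cha and Orr for Cohn local modules, recalled in [M2].

**Lemma 8.** *Let $1\to\widehat C\to L\to\bar L\to1$ be an extension in which $\bar L$ is $H\mathbb Z$-local and acts on $\widehat C$ through a homomorphism $\bar L\to\langle s\rangle$. Then $L$ is $H\mathbb Z$-local.*

*Proof.* Let $H\to H'$ be 2-connected and let $\phi:H\to L$ be a homomorphism. We must extend $\phi$ uniquely to $H'$. Its projection to $\bar L$ has a unique extension $\psi:H'\to\bar L$. Through $\psi$, both $\Lambda$ and $\widehat C$ become modules over $H'$ and $H$.

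Let $F_*$ be the mapping cone of the map of bar resolutions, each tensored with $\Lambda$ over its group ring. It is a complex of free $\Lambda$-modules, and $H_i(F_*/xF_*)=0$ for $i\le2$. We claim that
$$H^i(\operatorname{Hom}_\Lambda(F_*,\widehat C))=0\qquad(i\le2).\tag{7}$$

Choose a basis of the 2-cycles of $F_*/xF_*$ and lift its elements to boundaries in $F_2$. Replace $F_3$ by the free module on these lifts, and all higher terms by zero. This leaves $H^0$ and $H^1$ unchanged and can only enlarge $H^2$. So it suffices to prove (7) for the new complex.

Now $F_*/xF_*$ is a bounded acyclic complex of free abelian groups, hence contractible. Lifting a contraction gives $\Lambda$-linear maps $h,e$ with $dh+hd=1-xe$. Since $F_i$ is free,
$$\operatorname{Hom}_\Lambda(F_i,\widehat C)=\operatorname{Hom}_\Lambda(F_i,C)[[z]]/(z-x).$$
On this group $1-xe^*=1-ze^*$ has inverse $\sum_nz^n(e^*)^n$. The cochain complex thus has a null-homotopic automorphism, which proves (7).

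By (7), restriction $H^i(H';\widehat C)\to H^i(H;\widehat C)$ is bijective for $i=0,1$ and injective for $i=2$. The obstruction to lifting $\psi$ to $L$ restricts to zero on $H$, so it vanishes. The lifts form a torsor under the group of 1-cocycles. Restriction of 1-cocycles is bijective, by the cases $i=0,1$. Hence exactly one lift of $\psi$ extends $\phi$. ∎

Call a $\Lambda$-module *reduced* if it has no nonzero submodule $C'$ with $xC'=C'$.

**Lemma 9.** *Let $A_0\subseteq A$ be countable $\Lambda$-modules with $A/A_0$ reduced. There is a finitely generated group $G_1=G_1^0\rtimes\langle s\rangle$, of derived length at most $3$, such that $\gamma_\omega(G_1)\cong_QA$ and $G_1/A_0$ embeds in an $H\mathbb Z$-local group.*

*Proof.* Put $\Theta=\mathbb Z[t^{\pm1}]$ and $\Omega=\mathbb Z[s^{\pm1},t^{\pm1}]$. Suppose we are given an $\Omega$-module $X$, a $\Theta$-module $Y$, and a map of $\Lambda$-modules $\mu:X\otimes_\Theta Y\to C$. Give $X\times Y\times C$ the product
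$$(a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+\mu(a\otimes b')).$$
This group is nilpotent of class at most two. Let $\mathcal H(X,Y,C)$ be its semidirect product with $\langle s,t\rangle\cong\mathbb Z^2$, acting by
$$s(a,b,c)=(sa,b,sc),\qquad t(a,b,c)=(ta,t^{-1}b,c).$$

The elements $(t-1)^n$ for $n\ge0$ and $t^{-n}$ for $n\ge1$ form a $\Lambda$-basis of $\Omega=\Omega\otimes_\Theta\Theta$. So we can choose $\mu:\Omega\to A$ such that each element of $A$ equals $\mu((t-1)^n)$ for infinitely many $n$.

Put $G_1=\mathcal H(\Omega,\Theta,A)$. It is generated by $s$, $t$, $(1,0,0)$ and $(0,1,0)$. We have
$$(0,0,\mu((t-1)^n))=[((t-1)^n,0,0),(0,1,0)]\in\gamma_{n+2}(G_1).$$
Since $G_1/A=(\Omega\oplus\Theta)\rtimes\mathbb Z^2$ is residually nilpotent, $\gamma_\omega(G_1)=A$.

Now put
$$\Omega'=\mathbb Z[[s-1,t-1]],\qquad\Theta'=\mathbb Z[[t-1]],\qquad Z=\Omega'\otimes_\Theta\Theta'.$$
The natural map $\Omega\to Z$ is injective, and remains injective modulo $x$. Both facts follow by composing with the multiplication map $Z\to\Omega'$. Since $\Theta'$ is flat over $\Theta$, multiplication by $x$ is injective on $Z$. It is therefore injective on $Z/\Omega$.

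Push out $\Omega\to Z$ along $\Omega\xrightarrow{\mu}A\to A/A_0$. This gives a map $Z\to C$ and an exact sequence of $\Lambda$-modules
$$0\to A/A_0\to C\to Z/\Omega\to0 .$$
We claim that $A/A_0\to\widehat C$ is injective. Suppose $c\in A/A_0$ equals $(z-x)\sum_nc_nz^n$. Then $c=-xc_0$ and $c_n=xc_{n+1}$ for all $n$. As $Z/\Omega$ has no $x$-torsion, every $c_n$ lies in $A/A_0$. The $c_n$ generate a submodule $C'$ with $xC'=C'$, so they vanish, and $c=0$.

Thus $G_1/A_0$ embeds in $L=\mathcal H(\Omega',\Theta',\widehat C)$, formed using $Z\to C\to\widehat C$. The quotient $L/\widehat C=(\Omega'\oplus\Theta')\rtimes\mathbb Z^2$ is an inverse limit of nilpotent groups. By (F2) and Lemma 8, $L$ is $H\mathbb Z$-local. ∎

*Proof of Theorem C.* Write $\alpha=\omega+\beta$ and $\lambda=\omega+\delta$, with $\beta\le\delta$. Put $A=A(\delta)$ and $A_0=A(\delta\setminus\beta)$.

The module $A/A_0$ is reduced. To see this, for $\xi\le\beta$ let $C_\xi\subseteq A/A_0$ be spanned by the sequences with last entry in $[\xi,\beta)$. Then $C_0=A/A_0$ and $C_\beta=0$. Also $xC_\xi\subseteq C_{\xi+1}$ for $\xi<\beta$, and the terms at limit ordinals are intersections. A submodule $C'=xC'$ therefore lies in every $C_\xi$ and is zero.

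Take $G_1$ from Lemma 9. Take $G_2=G_2^0\rtimes\langle s\rangle$ from Corollary 7, with $K_L(G_2)=\gamma_\omega(G_2)=A_0$. The subgroup $A_0$ is central in both $G_1^0$ and $G_2^0$, with the same action of $s$. Define
$$G=\frac{G_1^0\times G_2^0}{\{(a,-a):a\in A_0\}}\rtimes\langle s\rangle .$$
This group is generated by embedded copies of $G_1$ and $G_2$, so it is finitely generated. It is a quotient of a subgroup of $G_1\times G_2$, so it has derived length at most three. There are embeddings
$$G/A\hookrightarrow G_1/A\times G_2/A_0,\qquad G/A_0\hookrightarrow G_1/A_0\times G_2/A_0 .$$

The first embedding shows that $G/A$ is residually nilpotent. Since $A=\gamma_\omega(G_1)$, we get $\gamma_\omega(G)=A$.

Both factors in the second embedding are subgroups of $H\mathbb Z$-local groups, so $K_B(G)\subseteq A_0$. Applying (F1) to $G_2\to G$ gives $A_0\subseteq K_L(G)$. By (6),
$$K_L(G)=K_B(G)=A_0=\gamma_\alpha(G),\qquad\gamma_\lambda(G)=1 .$$
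Finally, $G$ is not nilpotent, because $G_1$ maps onto $\mathbb Z\wr\mathbb Z$. By (6) its length is exactly $\lambda$. ∎
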